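\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qedbox}{\hfill$\square$}

\title{How Best to Combine Markov Chain Monte Carlo\\ with Exact Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To estimate the mean $\bar g$ of a $[0,1]$-valued function under a law $\pi$, draw $n$ exact samples from $\pi$ and run a $\pi$-preserving Markov chain for $m$ steps from each. Bandyopadhyay and Aldous obtained from such data a confidence interval that is valid however slowly the chain mixes, and short if it mixes quickly. We find the least length that an always-valid interval can have with high probability, including the constant. It is $L_\alpha(\bar g,\sigma\sqrt{n/m})/n$, where $1-\alpha$ is the confidence level, $\sigma^2$ is the asymptotic variance and $L_\alpha$ is the value of a one-dimensional Gaussian problem. The upper and lower bounds match uniformly over reversible chains, once $m$ is large compared with the relaxation time and $n$ is large compared with $\log(2/\alpha)$. No guess of the relaxation time is used. Above an explicit threshold for $\sigma\sqrt{n/m}$, and only there, a rigorous interval can be as short as the heuristic central limit interval.
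\end{abstract}

\section{Background}
\label{INT}

Consider the problem of computing $\bar g=\int g\,d\pi$, where $\pi$ is a probability law on a set $S$ and $g:S\to[0,1]$. Markov chain Monte Carlo averages $g$ along a chain with stationary law $\pi$, and attaches an error bar suggested by the central limit theorem. Without information on mixing the error bar is only heuristic, since the chain may never have visited an important part of $S$.

Bandyopadhyay and Aldous \cite{BA} showed that a few expensive exact samples from $\pi$ restore rigor. They start $2n$ runs of length $m$ at exact samples, and make a guess $\hat\tau$ of the relaxation time $\tau_2$. Their interval has coverage $1-\alpha$ for every reversible chain. Its length is at most
\begin{equation}
2\left(\sqrt{2/\alpha}+\log(4/\alpha)\right)\max\left(\frac1n,\sqrt{\frac{\hat\tau}{nm}}\right)\log n
\label{BA}
\end{equation}
outside an event of probability at most $3n(n+1)\exp(-m\log^2n/(48n\tau_2))$. They also argue informally that no interval can beat the order $\max(1/n,\sqrt{\tau_2/(nm)})$. The second term is sampling noise. The first comes from a set of mass about $1/n$ that no run sees.

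The run averages are bounded and i.i.d., so later work on bounded means applies to them. The empirical Bernstein inequality of Maurer and Pontil \cite{MP} already removes the factor $\log n$ and the need for $\hat\tau$. What remains is to find the best length itself. Romano and Wolf \cite{RW} and Austern and Mackey \cite{AM} gave always-valid intervals for a bounded mean whose length is asymptotic to that of the central limit interval. The strongest results we know concern the interval of Gaffke \cite{Gaffke,LT}, recently proved valid by Vlassis and Thomas \cite{VT}. Ming, Ramdas, Shen, Wang and Waudby-Smith \cite{Ming} show that it has the optimal constant in the Gaussian, moderate deviation and large deviation regimes. Martinez-Taboada and Ramdas \cite{MR} attain the Gaussian constant by betting, and \cite{SR,DBJ} give lower bounds in terms of relative entropy.

The theorems with sharp constants concern observations whose variance stays away from zero. In the situation emphasized in \cite{BA}, where $m$ is of order $n\tau_2$, a run average has variance $O(1/n)$. Noise and unseen mass can then be of the same size, and those theorems do not apply. In this paper we determine how the two effects combine, whatever their relative size. We also show that Gaffke's interval is not optimal in this situation.

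\section{Results}

As in \cite{BA}, $S$ is finite and $0\le g\le1$. Let $K$ be a transition matrix with $\pi K=\pi$. The data are $n$ independent runs $(X_{ij})_{0\le j\le m}$ of the $K$-chain, each with $X_{i0}\sim\pi$. A \emph{procedure} sees these states and their $g$-values, may randomize, and reports a closed interval $I$. It has no other access to $\pi$ or $K$.

When $K$ is irreducible, write
\[
\sigma^2:=\lim_{k\to\infty}\frac1k\Var\sum_{j<k}g(X_j),\qquad s:=\sigma\sqrt{n/m},
\]
where $(X_j)$ is the stationary chain. Thus $s$ is the heuristic standard error $\sigma/\sqrt{nm}$ measured in units of $1/n$. When $K$ is also reversible (and $|S|\ge2$), its relaxation time $\tau_2\ge1/2$ is the reciprocal of the gap between its two largest eigenvalues.

Let $Z$ be standard normal, and let $0<\alpha<1$, $0\le\mu\le1$ and $s\ge0$. Take a number $\ell\ge0$ and a real random variable $B$ independent of $Z$. Call $(B,\ell)$ \emph{feasible for} $(\alpha,\mu,s)$ if
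\begin{equation}
e^{-t}\,\bP\bigl(|sZ+B-t(y-\mu)|>\ell/2\bigr)\le\alpha
\qquad\text{for all }t\ge0,\ 0\le y\le1.
\label{feas}
\end{equation}
Define $L_\alpha(\mu,s)$ as the infimum of $\ell$ over feasible pairs. Throughout, $\lambda:=\log(1/\alpha)$. Condition (\ref{feas}) is automatic for $t\ge\lambda$.

\begin{theorem}
\label{T1}
For each $0<\eps<1$ there is $C=C(\eps)$ with the following property. Given $n\ge C$, $m\ge1$ and $0<\alpha\le1-\eps$, there is a procedure such that
\begin{equation}
\bP(\bar g\notin I)\le\alpha
\label{valid}
\end{equation}
for every $(S,\pi,K,g)$, and such that, whenever $K$ is irreducible and reversible,
\begin{equation}
\bP\left(\len(I)>(1+\eps)\frac{L_\alpha(\bar g,s)}{n}\right)\le C\exp\left(-\frac{m}{C\tau_2}\right).
\label{upper}
\end{equation}
\end{theorem}

This length cannot be improved, even by a procedure designed for one particular chain.

\begin{theorem}
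\label{T2}
For each $0<\eps<1$ there is $C=C(\eps)$ with the following property. Let $0<\alpha\le1-\eps$ and $n\ge C\log(2/\alpha)$, and suppose a procedure satisfies (\ref{valid}) for every $(S,\pi,K,g)$ with $K$ reversible. Then for every $g$ and every irreducible reversible $K$ with $m\ge C\tau_2$,
\begin{equation}
\bP\left(\len(I)>(1-\eps)\frac{L_\alpha(\bar g,s)}{n}\right)\ge\frac1C.
\label{lower}
\end{equation}
\end{theorem}

To evaluate $L_\alpha$, define $z$ by $\bP(|Z|>z)=\alpha$, and put
\begin{gather*}
s_\alpha:=\sup_{x>0}\frac1x\log\frac{\bP(|Z+x|>z)}{\alpha},\\
\beta(p,s):=\max_{0\le t\le\lambda}\left(pt+s\sqrt{2(\lambda-t)}\right)=\inf_{b>p}\left(b\lambda+\frac{s^2}{2b}\right).
\end{gather*}
Both expressions for $\beta$ equal $p\lambda+s^2/(2p)$ if $s<p\sqrt{2\lambda}$, and $s\sqrt{2\lambda}$ otherwise. Let $L^+_\alpha(\mu,s):=\beta(\mu,s)+\beta(1-\mu,s)$, and note that $L^+_\alpha\ge\lambda$.

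\begin{proposition}
\label{PL}
(a) $L_\alpha(\mu,s)\ge\max(2zs,\ \lambda-1+\alpha)$. Moreover
\[
L_\alpha(\mu,s)=2zs\quad\text{if and only if}\quad s\ge s_\alpha\max(\mu,1-\mu).
\]
(b) If $\alpha\le1/4$ then
\[
L_\alpha(\mu,0)=\lambda+\max_{\alpha\le u\le1-\alpha}\bigl(\mu\log u+(1-\mu)\log(1-u)\bigr).
\]
(c) $(1-3/\sqrt\lambda)\,L^+_\alpha(\mu,s)\le L_\alpha(\mu,s)\le L^+_\alpha(\mu,s)$.\\
(d) $L_\alpha(\mu,s)\le L_\alpha(\mu,\kappa s)\le\kappa L_\alpha(\mu,s)$ for $\kappa\ge1$.
\end{proposition}

\subsection{Discussion}

Since $\sigma^2\le\tau_2/2$, part (c) gives
\[
\frac{L_\alpha(\bar g,s)}n\le\frac{\log(1/\alpha)}n+2\sqrt{\frac{\tau_2\log(1/\alpha)}{nm}},
\]
which may be compared with (\ref{BA}). The probability bound accompanying (\ref{BA}) is informative only if $m/\tau_2$ is at least of order $n/\log n$. The bound (\ref{upper}) is small as soon as $m/\tau_2$ is large.

Part (a) says exactly when rigor costs nothing in length, because $2zs/n$ is the length of the heuristic interval. Numerically $s_{0.05}\approx1.254$. So, in the limit considered here, a heuristic $95\%$ interval of length $w$ can be matched by a rigorous one if the same chain steps are shared among $5/w$ exact starts.

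Part (b) describes the other extreme, where chain steps are free. For $\alpha\le\bar g\le1-\alpha$ the best length is
\[
\frac{\log(1/\alpha)-H(\bar g)}{n},\qquad H(\mu):=-\mu\log\mu-(1-\mu)\log(1-\mu).
\]
We have no closed form between the two regimes. For $\alpha=0.05$ and $\mu=1/2$, monotonicity confines $L_\alpha$ there to $[2.30,2.46]$.

To compare with intervals for i.i.d.\ data, define the run averages
\begin{equation}
A_i:=\frac1m\sum_{j=1}^m\frac{g(X_{i,j-1})+g(X_{ij})}2 .
\label{Ai}
\end{equation}
Let $E_0,\dots,E_n$ be independent standard exponentials with sum $\Gamma$. Gaffke's interval runs from the $\alpha/2$ quantile of $\sum_{i\ge1}E_iA_i/\Gamma$ to the $1-\alpha/2$ quantile of $(E_0+\sum_{i\ge1}E_iA_i)/\Gamma$, both computed given the $A_i$.

\begin{proposition}
\label{PG}
Fix $\alpha$. Take a sequence of irreducible reversible chains and sample sizes with $n\to\infty$, $m/\tau_2\to\infty$, $\bar g\to\mu$ and $\sigma\sqrt{n/m}\to s<\infty$. Let $q(p)$ be the $1-\alpha/2$ quantile of $sZ+pE_0$. Then $n$ times the length of Gaffke's interval tends in probability to $q(\mu)+q(1-\mu)$, which is strictly larger than $L_\alpha(\mu,s)$.
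\end{proposition}

For $\alpha=0.05$ and $\mu=1/2$ the limits of $n\cdot\len$ are as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & empirical Bernstein \cite{MP} & Gaffke & $L_\alpha$\\ \hline
$s=0$ & 20.4 & 3.69 & 2.30\\
$s=1$ & 26.4 & 5.56 & 3.92
\end{tabular}
\end{center}
We have not computed such limits for the other intervals of Section \ref{INT}, but Theorem \ref{T2} applies to all of them. The constant $C(\eps)$ in Theorem \ref{T1} is large, and we make no claim about performance at small $n$.

Theorem \ref{T2} needs some restriction on both $n$ and $m$. The interval $[0,1]$ is shorter than $L_\alpha/n$ when $n\ll\lambda$. For a symmetric two-state chain with $m\ll\tau_2$ and $g$ the indicator of a state, so is Hoeffding's interval based on the exact samples alone.

\subsection{Outline of construction and proof}

Condition (\ref{feas}) puts the two obstacles identified in \cite{BA} into one inequality. Suppose a region of mass $t/n$, on which $g$ averages $y$, is cut off from the rest of $S$, on which $g$ averages $\mu$. All runs avoid it with probability about $e^{-t}$. When they do, $n$ times the error of the overall average is about $sZ-t(y-\mu)$. The variable $B$ is a shift of the interval, which we are free to choose.

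For Theorem \ref{T1} we keep the idea in \cite{BA} of a pilot followed by a test.
\begin{enumerate}
\item[(i)] Use a small fraction of the runs to guess $\bar g$ and $s$.
\item[(ii)] Test whether the other run averages all lie near the first guess, with the spread predicted by the second.
\item[(iii)] If so, report the interval given by a nearly optimal pair $(B,\ell)$.
\end{enumerate}
In \cite{BA} the errors due to noise and to unseen mass are bounded separately and added. Here the chance $e^{-t}$ of seeing no outlier \emph{multiplies} the conditional chance of error, and this loses nothing to first order. As in \cite{AM}, a quantitative central limit theorem makes the Gaussian calculation rigorous. For very small $\alpha$ we use a product bound of the betting type \cite{WR} instead.

For Theorem \ref{T2} we tilt the chain and add an absorbing state at the same time. A valid procedure then yields a feasible pair. Efficiency of the empirical mean for one long run of a fixed chain is classical \cite{GW}. To get uniformity over chains we need an eigenvalue expansion, in the spirit of Lezaud \cite{Lezaud}, whose error is small relative to $\sigma^2$. The half weights at the ends of the runs in (\ref{Ai}) make this possible.

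\subsection{An adaptive version}

One might hope to gain by deciding during the simulation which runs to extend. An \emph{adaptive procedure} uses at most $n$ exact samples and at most $nm$ steps in all. Each step extends an existing run, chosen in the light of everything seen so far. For a fixed chain this gains nothing to first order, and reversibility is not needed either.

\begin{theorem}
\label{T3}
Fix $0<\eps<1$, an irreducible $K$, not necessarily reversible, and $g$ with $\sigma>0$. There is $C=C(\eps,K,g)$ such that the following hold when $0<\alpha\le1-\eps$, $n\ge C\log(2/\alpha)$ and $m\ge C$.\\
(a) The procedure of Theorem \ref{T1} satisfies (\ref{upper}) with right side $Ce^{-m/C}$.\\
(b) Any adaptive procedure that satisfies (\ref{valid}) for all chains satisfies (\ref{lower}).
\end{theorem}

\section{Proof of Theorem \ref{T1}}

Proposition \ref{PL} is proved in Section \ref{secL}, directly from (\ref{feas}). Its part (a) provides $c_\eps>0$ such that
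\begin{equation}
L_\alpha(\mu,s)\ge c_\eps(1+s)\qquad\text{whenever }\alpha\le1-\eps.
\label{Llow}
\end{equation}

\subsection{Construction of the confidence interval}

We first need to know that $L_\alpha$ tolerates small errors in its arguments.

\begin{proposition}
\label{Pstab}
Let $0<\alpha_0\le\alpha_1<1$ and $\eta>0$. For all sufficiently small $\gamma>0$,
\[
L_{\alpha-\gamma}(\mu',s')\le L_\alpha(\mu,s)+\eta(1+s)
\]
whenever $\alpha_0\le\alpha\le\alpha_1$, $|\mu'-\mu|\le\gamma$ and $|s'-s|\le\gamma(1+s)$.
\end{proposition}

Let $0<\eta\le1/100$, to be chosen in terms of $\eps$ alone, and let $n\ge1/\eta$. Set aside $k=\lceil\eta n\rceil$ pilot runs. Number the others $1,\dots,N$, where $N=n-k\ge(1-2\eta)n$, and put
\[
\bar A:=\frac1N\sum_{i\le N}A_i,\qquad Q:=\Bigl(\sum_{i\le N}(A_i-\bar A)^2\Bigr)^{1/2}.
\]
Let $c$ and $Q^*$ be the same two statistics for the pilot runs, and let $\hat s:=Q^*\sqrt{N/k}$.

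\medskip\noindent
\emph{Case 1: $\lambda\le1/\eta$.} Take $\gamma$ from Proposition \ref{Pstab} for the range $[e^{-1/\eta},1-\eps]$. Given the pilot, choose $(B,\ell)$ feasible for $(\alpha-\gamma,c,\hat s)$ with $\ell\le L_{\alpha-\gamma}(c,\hat s)+\eta$, and draw $B$ independently of the other runs. Put $\Delta:=\gamma\eta^2(1+\hat s)/2$ and
\[
\cG:=\Bigl\{\max_{i\le N}|A_i-c|\le\Delta,\ |Q-\hat s|\le\Delta\Bigr\}.
\]
On $\cG$ report
\[
I:=\bar A+\frac BN\pm\frac{\ell/2+\eta(1+\hat s)}N,
\]
and otherwise report $[0,1]$.

\medskip\noindent
\emph{Case 2: $\lambda>1/\eta$.} Put $x_*:=c+\eta+\max(1-c,\hat s/\sqrt{2\lambda})\ge1+\eta$. The upper endpoint of $I$ is
\[
U:=x_*-\Bigl(\frac\alpha2\prod_{i\le N}(x_*-A_i)\Bigr)^{1/N}\ge\bar A .
\]
The lower endpoint is $1$ minus the upper endpoint computed for $1-g$.

\begin{proposition}
\label{Pvalid}
In both cases (\ref{valid}) holds for every $(S,\pi,K,g)$.
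\end{proposition}

\begin{proposition}
\label{Pconc}
Let $K$ be irreducible and reversible. Then $\Var A_1\le\sigma^2/m$. For $0<\delta\le1$ there is $C=C(\delta)$ such that, for every $N\ge1$ and with $r:=\sqrt{N\Var A_1}$, the inequalities
\begin{equation}
|\bar A-\bar g|\le\delta,\quad|Q-r|\le\delta(1+r),\quad\sum_{i\le N}(A_i-\bar A)^4\le\delta^4(1+r)^2
\label{typ}
\end{equation}
all hold with probability at least $1-Ce^{-m/(C\tau_2)}$.
\end{proposition}

These three propositions are proved below. We now deduce (\ref{upper}). Let $\Omega$ be the event that (\ref{typ}) holds, that $|c-\bar g|\le\delta$, and that $|\hat s-r|\le\delta(1+r)$. Apply Proposition \ref{Pconc} to the main runs, and to the pilot with $\delta\sqrt\eta$ in place of $\delta$. This gives $\bP(\Omega^c)\le Ce^{-m/(C\tau_2)}$ with $C=C(\delta,\eta)$.

In Case 1 take $\delta=\gamma\eta^2/16$. On $\Omega$ we have $\Delta\ge4\delta(1+r)$, while $|A_i-c|\le3\delta(1+r)$ and $|Q-\hat s|\le2\delta(1+r)$. So $\cG$ occurs, and Proposition \ref{Pstab} gives
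\[
N\,\len(I)\le L_\alpha(\bar g,r)+6\eta(1+r)\le(1+6\eta/c_\eps)L_\alpha(\bar g,r).
\]

In Case 2 take $\delta=\eta^2$. Put $b=x_*-\bar A\ge\eta$ and $x_i=(A_i-\bar A)/b$. Then $\sum x_i=0$ and $1-x_i\ge(x_*-1)/x_*\ge\eta/2$. For $x\le1-\eta/2$,
\[
-\log(1-x)-x\le\frac{x^2}2+\frac{|x|^3}\eta\le(1+\eta)\frac{x^2}2+\frac{x^4}{2\eta^3}.
\]
Since $U-\bar A=b-b\bigl(\frac\alpha2\prod(1-x_i)\bigr)^{1/N}$ and $1-e^{-x}\le x$, on $\Omega$ we get
\begin{align*}
N(U-\bar A)&\le b\log\frac2\alpha+\frac{(1+\eta)Q^2+\eta^3(1+r)^2}{2b}\\
&\le(1+O(\eta))\Bigl(b\lambda+\frac{r^2}{2b}\Bigr)+O(\eta).
\end{align*}
The infimum defining $\beta(1-\bar g,r)$ is approached at $b_0=\max(1-\bar g,r/\sqrt{2\lambda})$. On $\Omega$ we have $|b-b_0-\eta|\le\eta^2(3+b_0)$, so $(1-\eta^2)b_0\le b\le(1+\eta^2)b_0+2\eta$. Hence
\[
N(U-\bar A)\le(1+O(\eta))\beta(1-\bar g,r)+O(\eta\lambda).
\]
Add the corresponding bound for the lower endpoint. By $L^+_\alpha\ge\lambda$ and Proposition \ref{PL}(c), we obtain $N\,\len(I)\le(1+O(\sqrt\eta))L_\alpha(\bar g,r)$, with an absolute implied constant.

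So if $\eta=\eta(\eps)$ is small enough, in both cases
\begin{equation}
\len(I)\le(1+\eps/2)\,L_\alpha(\bar g,r)/n\qquad\text{on }\Omega.
\label{det}
\end{equation}
As $r\le s$, Proposition \ref{PL}(d) gives (\ref{upper}). \qedbox

\subsection{Proof of Proposition \ref{Pstab}}

Let $(B,\ell)$ be feasible for $(\alpha,\mu,s)$. Put $\rho=\eta/4$, $d=\rho(1+s)$ and $p=\alpha_0(1-e^{-\rho})/2$. Using an independent coin, let $B'=0$ with probability $p$ and $B'=B$ otherwise. We first bound the left side of (\ref{feas}) for $(B',\ell+2d)$. Since $|y-\mu|\le1$ and $d\ge\rho$,
\[
\bP\bigl(|sZ+B-t(y-\mu)|>\ell/2+d\bigr)\le\alpha e^{(t-\rho)_+}.
\]
So for $t\ge\rho$ that left side is at most $\alpha e^{-\rho}+p\le\alpha-p$. For $t<\rho$, because $\ell\ge2zs$,
\[
\bP\bigl(|sZ-t(y-\mu)|>\ell/2+d\bigr)\le\bP(|Z|>z+\rho)\le\alpha-p',
\]
where $0<p'<1$ depends only on $\alpha_0,\alpha_1,\eta$. Thus $(B',\ell+2d)$ is feasible for $(\alpha-pp',\mu,s)$.

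Choose $T$ with $\bP(|Z|>T)\le pp'/2$ and $e^{-T}\le\alpha_0/2$, and let $\gamma\le\min(pp'/2,\rho/(2T))$. If $|Z|\le T$ and $t\le T$, replacing $(\mu,s)$ by $(\mu',s')$ moves $sZ-t(y-\mu)$ by at most $d$. If $t>T$ then $e^{-t}\le\alpha-\gamma$. So $(B',\ell+4d)$ is feasible for $(\alpha-\gamma,\mu',s')$. \qedbox

\subsection{Proof of Proposition \ref{Pvalid}}

Condition on the pilot. We use only that $A_1,\dots,A_N$ are i.i.d.\ in $[0,1]$ with mean $\bar g$. In Case 2, $\bar g>U$ means that the positive mean-one variable $\prod_i\bigl((x_*-A_i)/(x_*-\bar g)\bigr)$ exceeds $2/\alpha$. This has probability at most $\alpha/2$, and the lower endpoint is symmetric.

In Case 1 let $w=\bP(|A_1-c|>\Delta)$ and $t=Nw$. An error requires $\cG$, and $\bP(\cG)\le(1-w)^N\le e^{-t}$. So we may assume $t<\lambda$ and $w<1$. Let $\bP'$ denote probability given $\max_i|A_i-c|\le\Delta$. Under $\bP'$ the $A_i$ are i.i.d.\ with a mean $\mu_0$ satisfying
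\[
|\mu_0-c|\le\Delta,\qquad\bar g=\mu_0+w(y-\mu_0)\quad\text{for some }y\in[0,1].
\]
Put $W_i=A_i-\mu_0$ and $s_0^2=N\bE'W_1^2$. Then $|W_i|\le2\Delta$ and $\bE'W_1^2\le\Delta^2$.

Goldstein's form \cite{Goldstein} of the mean central limit theorem states that, for independent centered $W_i$ of total variance $s_0^2>0$, the distribution functions of $\sum W_i/s_0$ and $Z$ are at $L^1$ distance at most $\sum\bE|W_i|^3/s_0^3$. The quantile coupling therefore gives a standard normal $Z$ with
\[
\bE'\Bigl|\sum W_i-s_0Z\Bigr|\le2\Delta,
\]
and with $B$ independent of $(Z,A_1,\dots,A_N)$. Also, in $L^2(\bP')$,
\[
\|Q-s_0\|\le\sqrt N\,\|\bar A-\mu_0\|+\frac{\|\sum W_i^2-s_0^2\|}{s_0}\le3\Delta.
\]
Both conclusions are trivial if $s_0=0$. Now write
\begin{gather*}
N(\bar A-\bar g)=\hat sZ-t(y-c)+R,\\
R=\Bigl(\sum W_i-s_0Z\Bigr)+(s_0-Q)Z+(Q-\hat s)Z+t(\mu_0-c).
\end{gather*}
By the bounds above and Cauchy--Schwarz, $\bE'[|R|;\cG]\le(6+\lambda)\Delta\le\gamma\eta(1+\hat s)$. So $\bP'(\cG,\ |R|>\eta(1+\hat s))\le\gamma$. By feasibility,
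\[
\bP(\bar g\notin I)\le e^{-t}\Bigl(\gamma+\bP'\bigl(|\hat sZ+B-t(y-c)|>\ell/2\bigr)\Bigr)\le\gamma+(\alpha-\gamma).
\]
\qedbox

\subsection{Proof of Proposition \ref{Pconc}}
\label{secconc}

Norms and inner products are now those of $L^2(\pi)$. Let $\cE(w)=\langle w,(1-K)w\rangle=\frac12\bE(w(X_1)-w(X_0))^2$, so that $\|w\|^2\le\tau_2\cE(w)$ when $\pi(w)=0$. Put $g_0=g-\bar g$ and $G(x,y)=(g_0(x)+g_0(y))/2$. Inside expectations $G$ means $G(X_0,X_1)$. Define $F$ by
\[
(1-K)F=\tfrac12(1+K)g_0,\qquad\pi(F)=0.
\]
Expanding $\sigma^2=\langle g_0,(1+K)(1-K)^{-1}g_0\rangle$ in eigenfunctions gives
\begin{equation}
\sigma^2=\bE G^2+2\cE(F),\qquad\|F\|^2\le\tau_2\sigma^2/2,\qquad\sigma^2\le\tau_2/2.
\label{sig}
\end{equation}
The matrix $K_\theta(x,y)=K(x,y)e^{\theta G(x,y)}$ is self-adjoint. Let $e^{\Lambda(\theta)}$ be its Perron eigenvalue, and $u>0$ its Perron eigenvector with $\|u\|=1$.

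\begin{lemma}
\label{Lspec}
There is an absolute $0<c_0\le1/2$ such that, for $|\theta|\tau_2\le c_0$,
\begin{gather}
\Lambda(\theta)=\tfrac12\theta^2\sigma^2\bigl(1+O(|\theta|\tau_2)\bigr)\le\theta^2\sigma^2,\label{Lam}\\
\|\log u\|^2+|\pi(\log u)|=O(\tau_2\theta^2\sigma^2),\label{logu}
\end{gather}
with absolute implied constants.
\end{lemma}

\noindent\emph{Proof.} Write $\rho=|\theta|\tau_2$, and note that $|\theta|\le2\rho\le1$. For $\pi(w)=0$ let
\begin{align*}
\Psi(w)&:=\langle1+w,(K_\theta-1)(1+w)\rangle\\
&=\bE\bigl[(1+w(X_0))(1+w(X_1))(e^{\theta G}-1)\bigr]-\cE(w).
\end{align*}
Use $|G|\le1$, $\bE G=0$ and $\bE G^2\le\sigma^2$. The parts of the expectation of degree $0,1,2$ in $w$ are, respectively,
\[
\tfrac12\theta^2\bE G^2+O(|\theta|^3\sigma^2),\quad
2\theta\langle w,(1-K)F\rangle+O(\theta^2\sigma\|w\|),\quad
O(|\theta|\,\|w\|^2).
\]
The errors total $O(\rho)(\theta^2\sigma^2+\cE(w))$, and $\cE(w)\le2\cE(w-\theta F)+\theta^2\sigma^2$. Completing the square with (\ref{sig}),
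\[
\Psi(w)=\tfrac12(1+O(\rho))\theta^2\sigma^2-(1+O(\rho))\cE(w-\theta F).
\]
Now $e^\Lambda-1=\max_w\Psi(w)/(1+\|w\|^2)$, attained at $1+w=u/\pi(u)$. The display bounds this from above, and the choice $w=\theta F$, of norm at most $\rho$, bounds it from below. Thus $e^\Lambda-1=\frac12(1+O(\rho))\theta^2\sigma^2$. Since $\theta^2\sigma^2\le\rho^2$, (\ref{Lam}) follows.

Put $d=\tau_2\theta^2\sigma^2\le\rho^2$. At the maximizer $\Psi\ge0$, so $\cE(w)=O(\theta^2\sigma^2)$ and
\[
\|u-1\|^2=2(1-\pi(u))\le\|w\|^2=O(d).
\]
Let $\xi=\log u$. The eigenvalue equation and reversibility give
\[
e^\Lambda=\bE\bigl[e^{\theta G}\cosh(\xi(X_1)-\xi(X_0))\bigr]\ge1+e^{-1}\cE(\xi),
\]
so $\|\xi-\pi(\xi)\|^2=O(d)$. Hence at some state both $\xi-\pi(\xi)$ and $u-1$ are $O(\sqrt d)$. For $c_0$ small this forces $\pi(\xi)=O(\sqrt d)$, and so $\|\xi\|^2=O(d)$. Finally $0\le u-1-\xi\le\xi^2+(u-1)^2$, which gives $\pi(\xi)=O(d)$. \qedbox

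\medskip
Write $Y_i=A_i-\bar g$, $M=m/\tau_2$, $v=\sigma^2/m\le1/(2M)$ and $v_1=\bE Y_1^2$. Along one run, the variables
\begin{equation}
D_j:=G(X_{j-1},X_j)+F(X_j)-F(X_{j-1})
\label{Dj}
\end{equation}
are martingale differences with sum $mY_1+F(X_m)-F(X_0)$. Time reversal fixes $Y_1$ and negates $F(X_m)-F(X_0)$, so these two are orthogonal. The case $m=1$ and (\ref{sig}) give $\bE D_j^2=\sigma^2$. In general $m\sigma^2=m^2v_1+\bE(F(X_m)-F(X_0))^2$, whence
\begin{equation}
(1-2/M)v\le v_1\le v.
\label{var}
\end{equation}
This proves the first assertion. For the second we may assume $M$ is large in terms of $\delta$. By (\ref{Lam}),
\begin{equation}
\bE e^{xY_1}=\langle1,K_{x/m}^m1\rangle\le e^{m\Lambda(x/m)}\le e^{x^2v},\qquad|x|\le c_0M.
\label{mgf}
\end{equation}
For larger $|x|$, the bound $|Y_1|\le1$ gives $\bE\cosh(xY_1)-1\le vx^2e^{|x|}$. So for every real $x$,
\[
\bE\cosh(xY_1)-1\le vx^2e^{x^2/(c_0M)}.
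\]
Put $a=c_0M/8$ and $x=\sqrt{2a}\,Z$, and average over $Z$. As $\bE Z^2e^{Z^2/4}<3$,
\begin{equation}
\bE e^{aY_1^2}\le1+6av\le1+12av_1.
\label{sq}
\end{equation}

We apply Chernoff's bound three times. First, (\ref{mgf}) with $x=\pm c_0\delta M/\sqrt N$ gives
\[
\bP\bigl(\sqrt N|\bar A-\bar g|>\delta\bigr)\le2e^{-c_0\delta^2M/2}.
\]
Second, (\ref{sq}) implies $\bE e^{\kappa aY_1^2}\le1+\kappa av_1+12\kappa^2av_1$ for $|\kappa|\le1$. Taking $\kappa=\pm\delta^2/24$,
\[
\bP\Bigl(\bigl|\textstyle\sum Y_i^2-r^2\bigr|>\delta^2(1+r)^2\Bigr)\le2e^{-a\delta^4/48}.
\]
Third, $e^{aY_1^4/2}-1\le Y_1^2(e^{aY_1^2/2}-1)\le\frac2a(e^{aY_1^2}-1)$, which has mean at most $24v_1$. So for $a\delta^4\ge96$,
\[
\bP\Bigl(\textstyle\sum Y_i^4>\delta^4(1+r)^2\Bigr)\le e^{24r^2-a\delta^4(1+r)^2/2}\le e^{-a\delta^4/4}.
\]
Centering at $\bar A$ rather than $\bar g$ changes the $\ell^2$ and $\ell^4$ norms of $(Y_i)_{i\le N}$ by at most $\sqrt N|\bar A-\bar g|$. So outside these three events (\ref{typ}) holds with $2\delta$ in place of $\delta$, which suffices. \qedbox

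\section{Proof of Theorem \ref{T2}}
\label{seclower}

Suppose the theorem fails for some $\eps$. Then there is a sequence of problems and valid procedures with $n\to\infty$, $\lambda/n\to0$, $M=m/\tau_2\to\infty$ and
\begin{equation}
\bP(\len(J)>\ell)\to0,\quad\text{where }J:=n(I-\bar g),\quad\ell:=(1-\eps)L_\alpha(\bar g,s).
\label{contra}
\end{equation}
We may assume $I\subseteq[0,1]$, and we pass to subsequences freely.

\subsection{The competing chains}

For $s>0$ and real $h$ put $\theta=h/(sm)$ and $\zeta=\sum_{i\le n}Y_i/s$. By (\ref{var}), $\bE\zeta^2\le1$. The transition matrix
\begin{equation}
K^\theta(x,y):=e^{-\Lambda(\theta)}K_\theta(x,y)u(y)/u(x)
\label{tilt}
\end{equation}
is reversible with respect to $\pi u^2$. Differentiating the eigenvalue gives $\Lambda'(\theta)=\pi(u^2g_0)$, so the mean of $g$ under this law is $\bar g+\Lambda'(\theta)$. The law $\bP_h$ of the data for this chain has density
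\[
\cL_h=e^{h\zeta-nm\Lambda(\theta)}\prod_{i\le n}u(X_{i0})u(X_{im})
\]
with respect to $\bP$. For $h=0$ we take $\theta=0$ and $\cL_0=1$, even if $s=0$.

If $h=O(s)$ then $|\theta|\tau_2\to0$, and we claim that
\begin{equation}
\log\cL_h=h\zeta-h^2/2+o_{\bP}(1+h^2),\qquad n\Lambda'(\theta)=sh(1+o(1)).
\label{LAN}
\end{equation}
Indeed $nm\theta^2\sigma^2=h^2$. So by (\ref{logu}), $\sum_i\log u(X_{i0})$ and $\sum_i\log u(X_{im})$ have mean and variance $O(h^2/M)$, and (\ref{Lam}) gives the first relation. The function $\Lambda$ is convex, being a limit of normalized log moment generating functions. Bounding $\Lambda'(\theta)$ by the difference quotients at $(1\pm\sqrt{|\theta|\tau_2})\theta$ gives the second relation, with relative error $O(\sqrt{|\theta|\tau_2})$.

Now adjoin to the tilted chain an absorbing state with $g$-value $y$ and stationary mass $w=1-e^{-t/n}$, scaling the other masses by $1-w$. The result is reversible. With probability $e^{-t}$ no run starts at the new state, and given this the data have law $\bP_h$. So validity implies
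\begin{equation}
e^{-t}\,\bP_h\bigl(x(h,t,y)\notin J\bigr)\le\alpha,
\label{key}
\end{equation}
where, uniformly for $t\le\lambda$, $y\in[0,1]$ and $h=O(s)$,
\begin{align}
x(h,t,y)&:=(1-w)n\Lambda'(\theta)+nw(y-\bar g)\nonumber\\
&=sh+t(y-\bar g)+o(s|h|+\lambda).
\label{target}
\end{align}

\subsection{The case $\alpha\to0$}

We use a change of measure, as in \cite{DBJ,Ming}. Write $L^+=L^+_\alpha(\bar g,s)$ and $\kappa=1-\eps/2$. If $s/\sqrt\lambda$ stays away from $0$, let $t$ attain the maximum defining $\beta(1-\bar g,s)$. If $s/\sqrt\lambda\to0$, let $t=\lambda$. In either case $h:=\sqrt{2(\lambda-t)}$ is $O(s)$, and
\[
x_+:=x(\kappa h,\kappa t,1)=\kappa\beta(1-\bar g,s)+o(L^+).
\]
By (\ref{LAN}), $\log\cL_{\kappa h}\ge-\kappa h^2/2-\eps\lambda/4$ with $\bP$-probability tending to $1$. So (\ref{key}) gives
\[
\bP(x_+\notin J)\le o(1)+e^{\kappa h^2/2+\eps\lambda/4}e^{\kappa t-\lambda}=o(1)+e^{-\eps\lambda/4}\to0.
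\]
Symmetrically, $J$ contains a point $-\kappa\beta(\bar g,s)+o(L^+)$ with probability tending to $1$. When it contains both, $\len(J)\ge(\kappa-o(1))L^+>\ell$. This contradicts (\ref{contra}).

\subsection{The case $\alpha\to\alpha_*\in(0,1)$}

Put $s^\circ=0$ if $s\to0$, and $s^\circ=s$ if $s$ stays away from $0$. We show that, for each small fixed $\gamma>0$,
\begin{equation}
L_{\alpha+\gamma}(\bar g,s^\circ)\le\ell+o(1+s).
\label{goal}
\end{equation}
Proposition \ref{Pstab} then gives $L_\alpha(\bar g,s)\le\ell+(\eta+o(1))(1+s)$ for every $\eta>0$. By (\ref{Llow}) this is impossible for $\eta<\eps c_\eps$.

Let $T$ be the midpoint of $J$. If $s\to0$, then (\ref{contra}), (\ref{key}) and (\ref{target}) with $h=0$ say that $(T,\ell+o(1))$ is feasible for $(\alpha+o(1),\bar g,0)$. This gives (\ref{goal}).

Otherwise we average over $h$, as in the proof of the convolution theorem \cite[Chapter 8]{vdV}. By (\ref{sq}), $n\bE Y_1^4/s^4\le24/(as^2)\to0$. So $\zeta\Rightarrow Z$, by (\ref{var}) and Lyapunov's theorem. By (\ref{mgf}), $\bE e^{h\zeta}\le e^{h^2}$ eventually, on any bounded range of $h$. Thus $f_h:=e^{h\zeta-h^2/2}$ is uniformly integrable, with mean tending to $1=\bE\cL_h$. With (\ref{LAN}) this gives, for each fixed $h$,
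\[
\bE|\cL_h-f_h|\to0,\qquad\text{and hence}\qquad\bP_h(\len(J)>\ell)\to0.
\]

Let $\omega$ consist of the data and the procedure's randomization. Fix $R>0$, and consider the measures $\nu_1,\nu_2,\nu_3$ on pairs $(h,\omega)$ with densities
\[
\cL_h1_{\{|h|\le R\}},\qquad f_h1_{\{|h|\le R\}},\qquad f_h1_{\{|\zeta|\le R\}}
\]
with respect to $(2R)^{-1}dh\,d\bP$. The first is a probability measure. By (\ref{key}), (\ref{target}) and bounded convergence, uniformly in $t\le\lambda$ and $y$,
\begin{equation}
e^{-t}\nu_1\bigl(|T-sh-t(y-\bar g)|>\ell/2+o(1+s)\bigr)\le\alpha+o(1).
\label{nu1}
\end{equation}
The $L^1$ distance from $\nu_1$ to $\nu_2$ tends to $0$. With $\varphi$ the normal density, the distance from $\nu_2$ to $\nu_3$ tends to
\[
\frac1{2R}\iint\varphi(x-h)\,\bigl|1_{\{|h|\le R\}}-1_{\{|x|\le R\}}\bigr|\,dx\,dh\le\frac{\bE|Z|}R\le\frac1R .
\]
Normalize $\nu_3$ to have mass one, which at most doubles its distance from $\nu_1$. Since $f_h=e^{\zeta^2/2}e^{-(\zeta-h)^2/2}$, under the normalized measure $Z:=\zeta-h$ is standard normal and independent of $\omega$. Moreover $T-sh=sZ+B$, where $B:=T-s\zeta$ depends only on $\omega$. So by (\ref{nu1}), the pair $(B,\ell+o(1+s))$ is feasible for $(\alpha+2/R+o(1),\bar g,s)$. Taking $R=3/\gamma$ proves (\ref{goal}). \qedbox

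\section{Proof of Theorem \ref{T3}}

Constants may now depend on $K$ and $g$. The definitions of $F$ and $D_j$ in Section \ref{secconc} need only irreducibility. The $D_j$ are bounded martingale differences with $\sum_{j\le m}D_j=mY_1+O(1)$. Hence $\bE D_j^2=\sigma^2$, and $v_1\sim\sigma^2/m$ as $m\to\infty$.

(a) Azuma's inequality gives $\bP(|Y_1|>x)\le Ce^{-mx^2/C}$. Since $\bE Y_1=0$ and $\sigma>0$, it follows for large $m$ that
\[
\bE e^{xY_1}\le e^{C'x^2/m},\qquad\bE e^{aY_1^2}\le2\le1+C''av_1\quad\text{with }a=m/C'.
\]
These replace (\ref{mgf}) and (\ref{sq}) in the three Chernoff bounds of Section \ref{secconc}, changing only the constants. So $\bP(\Omega^c)\le Ce^{-m/C}$. The bound (\ref{det}) did not use reversibility, and $r\le(1+o(1))s$. Proposition \ref{PL}(d) completes the proof.

(b) We may assume that all $n$ exact samples are drawn first and that exactly $nm$ steps are taken, since extra data can be ignored. Use the chain (\ref{tilt}), with $u$ the right Perron eigenvector normalized by $\pi(u)=1$, and let $\pi^\theta$ be its stationary law. The Perron eigenvalue is simple, so $\Lambda$, $u$ and $\pi^\theta$ are analytic. Differentiating the eigenvalue equation gives
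\[
\Lambda(\theta)=\tfrac12\sigma^2\theta^2+O(|\theta|^3),\quad\log u=\theta F+O(\theta^2),\quad\pi^\theta(g)=\bar g+\Lambda'(\theta).
\]
Redefine $\zeta$ as $(\sigma\sqrt{nm})^{-1}$ times the sum of the increments (\ref{Dj}) over all $nm$ steps. The remainders $\log u-\theta F$ telescope along each run, so the steps contribute $h\zeta-nm\Lambda(\theta)+O(n\theta^2)$ to $\log\cL_h$. The initial states contribute $O_{\bP}(\sqrt n|\theta|+n\theta^2)$. Since $n\theta^2=h^2/(m\sigma^2)$, (\ref{LAN}) holds as $m\to\infty$. Relations (\ref{key}) and (\ref{target}) follow as before.

Taken in the order of simulation, the increments are bounded martingale differences. So $\bE\zeta^2\le C$ and $\bE e^{h\zeta}\le e^{Ch^2}$. Let $V(x)$ be the conditional variance of an increment from state $x$, and solve $V-\sigma^2=(1-K)W$. Telescoping $W$ along each run shows that the sum of $V-\sigma^2$ over all steps is a martingale with bounded increments plus $O(n)$. It is therefore $o_{\bP}(nm)$, and the martingale central limit theorem gives $\zeta\Rightarrow Z$. Section \ref{seclower} used no other properties of $\zeta$, so its argument applies. \qedbox

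\section{Proofs of Propositions \ref{PL} and \ref{PG}}
\label{secL}

Here $J$ denotes the random interval $sZ+B\pm\ell/2$. Condition (\ref{feas}) says that $J$ misses $t(y-\mu)$ with probability at most $\alpha e^t$.

\subsection{Proof of Proposition \ref{PL}}

(a) For $s,\ell>0$ the probability $\bP(|sZ+b|>\ell/2)$ is strictly increasing in $|b|$. So the constraint at $t=0$ gives $\ell\ge2zs$. The constraints with $y=0$ and $y=1$ give
\[
\ell=\int\bP(x\in J)\,dx\ge\int_0^\lambda(1-\alpha e^t)\,dt=\lambda-1+\alpha>0.
\]
If $L_\alpha(\mu,s)=2zs$, then $s>0$ and there are feasible pairs $(B_j,\ell_j)$ with $\ell_j\to2zs$. The constraint at $t=0$ forces $B_j\to0$ in probability, so $(0,2zs)$ is feasible. Thus equality holds exactly when $(0,2zs)$ is feasible. That means $\bP(|Z+x|>z)\le\alpha\exp(xs/\max(\mu,1-\mu))$ for all $x>0$, which is the stated condition.

(b) For $\alpha\le u\le1-\alpha$ let
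\[
J_u:=\bigl[-\mu\log(u/\alpha),\ (1-\mu)\log((1-u)/\alpha)\bigr].
\]
The claimed value $\ell_0$ is the greatest length of these intervals. Let $\alpha<u<1-\alpha$ and $0<\kappa<1$. A feasible $J$ misses the two endpoints of $\kappa J_u$ with probabilities less than $u$ and $1-u$ respectively. So it sometimes contains both, and $\ell\ge\ell_0$ follows.

Conversely, let $u$ be uniform on $[0,1]$. Report $J_u$ if $\alpha\le u\le1-\alpha$. Report the left half of $[-\mu\lambda,(1-\mu)\lambda]$ if $u<\alpha$, and the right half if $u>1-\alpha$. (A one-sided randomization of this kind appears in \cite{Ming}.) All lengths are at most $\ell_0$, since $\ell_0\ge\lambda-\log2\ge\lambda/2$. For $t\le\lambda$, a point $t(y-\mu)\le0$ lies in one of the halves, and lies in $J_u$ when $\alpha e^t\le u\le1-\alpha$. So it is covered with probability at least $1-\alpha e^t$. Positive points are symmetric. Enlarging each interval to length $\ell_0$ gives a feasible pair.

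(c) For $t\le\lambda$, the interval $[sZ-\beta(\mu,s),\,sZ+\beta(1-\mu,s)]$ can miss $t(y-\mu)$ only if $|Z|>\sqrt{2(\lambda-t)}$. This has probability at most $e^{t-\lambda}$, which proves the upper bound.

For the lower bound we may assume $\kappa:=1-3/\sqrt\lambda>0$. Let $J$ be feasible and $h\ge0$. Shift $Z$ by $-h$. The likelihood ratio of the shifted law is at most $e^{h^2/2+h}$, outside an event of shifted probability $\bP(Z>1)<1/4$. Hence
\[
\bP\bigl(t(1-\mu)+sh\notin J\bigr)<\tfrac14+e^{t+h^2/2+h-\lambda}.
\]
Let $t_0$ attain the maximum defining $\beta(1-\mu,s)$, and take $t=\kappa t_0$ and $h=\kappa\sqrt{2(\lambda-t_0)}$. The exponent is at most $(\sqrt2-3)\sqrt\lambda<-\log4$. So $J$ contains $\kappa\beta(1-\mu,s)$ with probability above $1/2$. The same holds for $-\kappa\beta(\mu,s)$, and therefore $\ell\ge\kappa L^+_\alpha(\mu,s)$.

(d) For the first inequality, absorb an independent normal variable into $B$. For the second, replace $(B,\ell)$ by $(\kappa B,\kappa\ell)$ and use (\ref{feas}) at $t/\kappa$. \qedbox

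\subsection{Proof of Proposition \ref{PG}}

Compute $\bar A$ and $Q$ from all $n$ runs. Then
\[
n\Bigl(\frac{E_0+\sum_{i\ge1}E_iA_i}\Gamma-\bar A\Bigr)=\frac n\Gamma\Bigl((1-\bar A)E_0+\sum_{i\ge1}(E_i-1)(A_i-\bar A)\Bigr).
\]
By Proposition \ref{Pconc} and (\ref{var}), $\bar A\to\mu$, $Q\to s$ and $\sum(A_i-\bar A)^4\to0$ in probability. By Lyapunov's theorem (or Chebyshev's inequality if $s=0$), the conditional law of the display converges in probability to that of $sZ+(1-\mu)E_0$. This law has a unique $1-\alpha/2$ quantile, so the conditional quantile tends to $q(1-\mu)$. The lower endpoint contributes $q(\mu)$ in the same way.

If $s=0$ the sum is $\log(2/\alpha)$, which exceeds $\lambda=L^+_\alpha(\mu,0)$. If $s>0$, take $J=[sZ-q(\mu),\,sZ+q(1-\mu)]$. The left side of (\ref{feas}) is at most the sum, over $p=\mu$ and $p=1-\mu$, of
\[
\bP\bigl(E_0>t,\ sZ+pt>q(p)\bigr)\le\bP\bigl(sZ+pE_0>q(p)\bigr)=\alpha/2.
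\]
The inequality is strict when $p>0$, so the sum is below $\alpha$ for every $t$. By continuity and the compactness of $[0,\lambda]$, $J$ can be shortened slightly and remain feasible. \qedbox

\end{document}
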